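\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{claim-num}{Claim}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Theo}{Th}
\def\inv{^{-1}}
\def\f{\varphi}
\def\s{\sigma}
\def\vk{\varkappa}
\def\av#1{\overline{#1}}
\def\V{\mathbf V}
\def\W{\mathbf W}
\def\U{\mathbf U}
\def\Z{\mathbf Z}
\def\cT{\mathcal T}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Automorphism groups of free algebras]
{When does the automorphism group \\ of a free algebra interpret set theory?}
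\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a variety of algebras split if every automorphism of a free
algebra that fixes one element of an infinite basis preserves the
subalgebra generated by the others. We prove that the automorphism
groups of the free algebras of all sufficiently large ranks $\vk$
first-order interpret the full second-order theory of $\vk$ if and
only if the variety is not split. This solves a problem of Shelah.
For every non-trivial variety of groups, rings or modules the
interpretation works for all infinite $\vk$ not less than the
cardinality of the language.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\V$ be a non-trivial variety of algebras in a finitary language
$L$, and let $F_\vk(\V)$ be its free algebra of infinite rank $\vk$.
Shelah \cite{ShCler} showed that for $\vk>|L|$ the full second-order
theory $\Theo_2(\vk)$ of the set $\vk$ is interpretable in the
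elementary theory of the semi-group $\End F_\vk(\V)$. He asked for
which varieties the group $\Aut F_\vk(\V)$ has the same strength, for
all or for all sufficiently large $\vk$; see Problem 3.14 of
\cite{ShMatJap} and its discussion in \cite{ToContMat}. An
interpretation here is a translation $\chi\mapsto\chi^*$, independent
of $\vk$, such that a second-order sentence $\chi$ holds in $\vk$
exactly when the first-order sentence $\chi^*$ holds in the group.

Some varieties fail. The basic example is the variety of sets, by
Shelah's analysis of symmetric groups \cite{Sh1}. In
\cite[\S3]{ShMatJap} he introduced a wider class of varieties that
resemble it, the Aut-decomposable ones.

Positive answers have been found one variety at a time. Tolstykh
obtained them for vector spaces \cite{ToAPAL}, for all groups
\cite{ToJLM2}, for nilpotent groups of class at most $c$, where
$c\ge2$ \cite{ToContMat}, and for abelian groups \cite{ToAb}. Bunina
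and Mikhalev \cite{BuMi} treated free modules over rings that contain
$1/2$ and have no non-trivial central idempotents. These proofs rest
on a detailed knowledge of the groups concerned, above all of their
involutions.

In the present paper we settle the problem for all varieties. Call
$\V$ \emph{split} if every automorphism of a free algebra that fixes
one element of an infinite basis preserves the subalgebra generated
by the others. Put $\mu=|L|+\aleph_0$. We prove that \emph{the groups
$\Aut F_\vk(\V)$ interpret $\Theo_2(\vk)$ for all sufficiently large
$\vk$ if and only if $\V$ is not split.} One recursive translation
serves all non-split varieties and all $\vk>\mu^{\aleph_0}$. It serves
all $\vk\ge\mu$ if $\V$ is \emph{faithful}, as is every variety whose
members have a term-definable group operation. So the main theorem of
\cite{ToAb} holds for every non-trivial variety of groups, rings or
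Boolean algebras and, for $\vk\ge|R|$, for modules over any non-zero
ring $R$. With parameters, the interpretation exists for every
non-split variety and all $\vk\ge\mu$. We do not know whether the
parameters can be removed when $\V$ is neither split nor faithful and
$\mu\le\vk\le\mu^{\aleph_0}$.

Section 1 attaches to $\V$ a subvariety $\W$, which is trivial exactly
when $\V$ is split. It also contains the negative half of the theorem,
whose idea is that of \cite{Sh1} and \cite[\S3]{ShMatJap}. In Section 2
we define in $\Aut F_\vk(\V)$ the stabilizer of a generator and an
isomorphism of the group onto a proper subgroup. We use the familiar
device of infinite repetition, applied to free algebras in
\cite{ToBerg}, and a new commutator lemma. The lemma shows in passing
that the group is perfect; for earlier cases of this see \cite{Rom}.
In Section 3 we interpret the semi-group $\End F_\vk(\W)$. Section 4
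recovers second-order logic from that semi-group. Its two main tools,
stationary sets and beautiful terms, are taken from \cite{ShCler}; we
give full proofs because we need more than an interpretation of the
theory. Section 5 removes the parameters.

\section{Split varieties and faithful varieties}

Throughout, $\V$ is non-trivial, $\mu=|L|+\aleph_0$ and
$\nu=\mu^{\aleph_0}$. We write $F(Y)$ for the $\V$-free algebra with
basis $Y$. A map between bases is identified with the homomorphism it
induces. Endomorphisms $g,h$ of free algebras with disjoint bases have
a common extension $g\sqcup h$. Maps act on the left, and
$[g,h]=ghg\inv h\inv$.

The \emph{support} $\supp a$ of $a\in F(Y)$ is the least set
$D\subseteq Y$ such that any two homomorphisms into a member of $\V$
that agree on $D$ agree at $a$. It exists and is finite, because some
finite set has this property and the property passes to the
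intersection of two sets. For non-empty $Y'\subseteq Y$ we have
$a\in F(Y')$ if and only if $\supp a\subseteq Y'$. For a map $f$
between bases,
\begin{equation}\label{supp}
\supp f(a)\subseteq f(\supp a),
\quad\text{with equality if $f$ is injective on $\supp a$.}
\end{equation}

Given finitely many automorphisms $g_i$ of $F(X)$, call $Y\subseteq X$
\emph{closed} if $\supp g_i^{\pm1}(y)\subseteq Y$ for all $i$ and all
$y\in Y$. The $g_i$ then restrict to automorphisms of $F(Y)$. Unions and
intersections of closed sets are closed, and every countable set lies
in a countable closed set. Hence, if $|X|=\vk>\aleph_0$, there is a
partition of $X$ into countably infinite sets $Y_\xi$ $(\xi<\vk)$ such
that all unions $\bigcup_{\eta\le\xi}Y_\eta$ are closed. We call it a
\emph{filtration}.

Let $Z$ be a countably infinite set, let $y\notin Z$, and let $\cT$ be
the group of automorphisms of $F(Z\cup\{y\})$ fixing $y$. Suppose that
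$t\in\cT$ and $a\in F(Y)$, where $Y$ is infinite and disjoint from $Z$.
Let $t_a$ be the endomorphism of $F(Z\cup Y)$ that fixes $Y$ and takes
$z\in Z$ to the result of substituting $a$ for $y$ in $t(z)$. Since
$(st)_a=s_at_a$, it is an automorphism. Put
$$
a\sim b\iff t_a=t_b\ \text{ for all } t\in\cT .
$$

\begin{Lem}\label{Labels}
{\em(i)} There is a subvariety $\W$ of $\V$ such that
$\av F(Y)=F(Y)/{\sim}$ is the $\W$-free algebra on $Y$ for every
infinite $Y$.

{\em(ii)} Let $Q,B$ be disjoint infinite sets, and let $T$ be an
automorphism of $F(Q\cup B)$ fixing $B$ pointwise. Suppose that
homomorphisms $\alpha,\beta:F(Q\cup B)\to F(Y)$ agree on $Q$ and that
$\alpha(b)\sim\beta(b)$ for all $b\in B$. Then $\alpha T$ and $\beta T$
agree on $F(Q)$.
\end{Lem}

\begin{proof}
(i) The relation $\sim$ is an equivalence and is preserved by
substitutions. Let $f(y,\av w)$ be a term with new variables $\av w$,
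and let $t\in\cT$. Then $t_{f(y,\av w)}$ is again a member of $\cT$,
once the $\av w$ are counted among the variables $Z$. So $a\sim b$
implies $f(a,\av w)\sim f(b,\av w)$. Substituting for $\av w$, we see
that $\sim$ is a fully invariant congruence.

(ii) Let $z\in Q$. As $T(z)$ has finite support, we may assume that
$\alpha$ and $\beta$ differ at just one $b\in B$. The restriction of
$T$ to a countably infinite closed set containing $z$ and $b$ is some
$t\in\cT$, with $y=b$. The elements $\alpha T(z)$ and $\beta T(z)$ are
obtained from $t_{\alpha(b)}(z)=t_{\beta(b)}(z)$ by one and the same
substitution.
\end{proof}

The variety $\W$ is trivial if and only if no $t(z)$ has $y$ in its
support, that is, if and only if $\V$ is split. We call $\V$
\emph{faithful} if $\W=\V$.

\begin{Rem}\em
Sets, semi-groups and lattices form split varieties, since all
automorphisms of their free algebras permute the basis. If the members
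of $\V$ have a term-definable group or quasigroup operation, the
automorphism $z\mapsto zy$ shows that $\V$ is faithful. The identities
$$
(x\circ y)/y=x=(x/y)\circ y,\qquad x\circ(y\circ z)=x\circ y
$$
define a variety of neither kind: here $x\circ y\sim x$, while
$z\mapsto z\circ y$ is an automorphism.
\end{Rem}

\begin{Prop}\label{Negative}
Suppose that $\V$ is split.

{\em(i)} There are arbitrarily large cardinals $\vk,\lambda$ such that
$\Aut F(\vk)\equiv\Aut F(\lambda)$, but
$\Theo_2(\vk)\ne\Theo_2(\lambda)$.

{\em(ii)} If $\vk^\nu=\vk$ is infinite, then $\Aut F(\vk)$ does not
interpret the structure
$\langle\vk,\mathcal P(\vk\times\vk),\in\rangle$, even with parameters.
\end{Prop}

\begin{proof}
Let $X$ be uncountable, and let $Y$ be a countably infinite set closed
for $g\in\Aut F(X)$. The automorphism $g'=(g|_Y\sqcup\id)\inv g$ fixes
$Y$ pointwise. As $\V$ is split, $g'(x)\in F(X\setminus Y)$ for
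$x\notin Y$, and then $g(x)=g'(x)$. The same applies to $g\inv$, so
$X\setminus Y$ is closed. It follows that for any $n$-tuple of
automorphisms $X$ has a partition into countably infinite closed
\emph{blocks}. When the tuple is extended, the new blocks can be chosen
to be unions of old ones.

Enumerate each block by $\omega$. The action on a block is then one of
at most $\nu$ \emph{types}, namely $n$-tuples from $\Aut F(\omega)$.
Let $m(\theta)$ be the number of blocks of type $\theta$. The function
$m$ determines the tuple up to conjugacy.

(ii) There are at most $\vk^\nu=\vk$ conjugacy classes of finite tuples.
In an interpretation with parameters $\av p$, two codes $\av a,\av b$
represent isomorphic relations whenever $(\av p,\av a)$ and
$(\av p,\av b)$ are conjugate. But $\vk$ carries $2^\vk$ pairwise
non-isomorphic binary relations.

(i) Consider the Ehrenfeucht--Fra\"{\i}ss\'e games of finite length on
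linear orders in which each move is a sequence of length $\nu$. Call two
orders equivalent if the second player wins all these games. This
equivalence respects ordered sums and has only a set of classes. So
there are arbitrarily large equivalent cardinals $\alpha<\beta$ above
$\nu$. Put
$$
\vk=\aleph_{\beta+\beta},\qquad\lambda=\aleph_{\beta+\alpha}.
$$
The second-order property of being $\aleph_{\xi+\xi}$ for some $\xi$
separates $\vk$ from $\lambda$.

On the chains of cardinals $\le\vk$ and $\le\lambda$, the second player
has winning strategies that match $\vk$ with $\lambda$ and copy all
cardinals below $\aleph_\beta$. While one round remains, the
correspondence between the chosen cardinals preserves suprema. It
therefore preserves every relation
\begin{equation}\label{sums}
m=\sum_P c_Pk_P
\end{equation}
with at most $\nu$ summands and fixed coefficients $0<c_P\le\aleph_0$.
Indeed, either the sum equals $\sup k_P>\nu$, or all the cardinals
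involved are at most $\nu$ and are copied.

We now play the usual game on the two groups, keeping partitions into
blocks whose numbers $m(\theta)$ and $m'(\theta)$ correspond in the game
on cardinals. Suppose that a new automorphism is chosen in the first
group; the other case is symmetric. Merge the old blocks into new ones.
The \emph{pattern} of a new block consists of its type and its
subdivision into enumerated old blocks. There are at most $\nu$
patterns $P$. Play the numbers $k_P$ of new blocks of each pattern, and
let $k_P'$ be the answers. By \eqref{sums}, the old blocks on the other
side can be assembled into exactly $k_P'$ blocks of pattern $P$, for
each $P$. This defines the answering automorphism. Play the new numbers
$m(\theta)$; by \eqref{sums} again, the answers are the new numbers
$m'(\theta)$. At the end the same types occur on both sides, so the two
tuples satisfy the same group equations.
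\end{proof}

\section{Definable subgroups and embeddings}

From now on $|X|=\vk\ge\mu$ and $G=\Aut F(X)$; thus $|F(X)|=\vk$. We
regard $\Sym(X)$ as a subgroup of $G$. A set is \emph{large} if it has
cardinality $\vk$, and a \emph{moiety} is a large subset of $X$ with
large complement. For $Y\subseteq X$ put
$$
G(Y)=\{g\sqcup\id:g\in\Aut F(Y)\}.
$$

The word \emph{definable} will always mean definable in $G$, with
parameters, by a formula that does not depend on $\V$, on $\vk$, or on
auxiliary choices of subsets, maps and subvarieties. Only the
parameters may vary.

\begin{Lem}\label{Moiety}
The subgroup $G(Y)$ is definable for every moiety $Y$. For every large
$Y\subseteq X$ there is a definable set $\Pi(Y)$ with
$\Sym(Y)\subseteq\Pi(Y)\subseteq G(Y)$.
\end{Lem}

\begin{proof}
Let $A\supseteq Y$ be a moiety with $A\setminus Y$ large. Identify $X$
with $A\times\Z$ so that $A=A\times\{0\}$. Let $C$ be the centralizer of
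the two permutations of $X$ induced by the shift of $\Z$ and by the
transposition $(0\,1)$. An element $c\in C$ commutes with all finitary
permutations of $\Z$. So the finite set $\supp c(a,n)$ is invariant
under those that fix $n$, and hence lies in $A\times\{n\}$. Thus $c$
preserves each $F(A\times\{n\})$. Every automorphism of $F(A)$ extends
diagonally to an element of $C$.

Next identify $A$ with $Y\times\Z$ so that $Y=Y\times\{0\}$, and let
$s\in G(A)$ be the shift. The definable set $\{[c,s]:c\in C\}$ lies in
$G(A)$. It contains every $g\in G(Y)$: we have $g=[c,s]$ if $c$ acts as
$g$ on $Y\times\{n\}$ for $n\ge0$ and trivially for $n<0$. Intersecting
two such sets, built from moieties $A_1,A_2$ with $A_1\cap A_2=Y$, we
obtain $G(Y)$.

For the second statement, partition $Y$ into large sets $Y_1,Y_2,Y_3$
and put
$$
\Pi(Y)=\bigl(G(Y\setminus Y_1)\,G(Y\setminus Y_2)\,
G(Y\setminus Y_3)\bigr)^2 .
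$$
This contains $\Sym(Y)$, since every permutation is a product of two
permutations of order at most two, and every $2$-cycle misses one of
the $Y_i$.
\end{proof}

We record a simple approximation. Let $g\in G$, let $D\subseteq X$ be
finite, and let $Y$ be a large set containing $D$ and the supports of
the elements of $g(D)$. Then
\begin{equation}\label{approx}
\text{some element of $G(Y)$ agrees with $g$ on $D$.}
\end{equation}
To obtain it, transport $g$ by a bijection $X\to Y$ that fixes $D$ and
these supports pointwise.

Let $P\subseteq X$ have at most one element. A \emph{free pair over $P$}
is a pair $(u,v)$ of permutations of $X$ that fix $P$ and define a free
action of the free group of rank two on $X\setminus P$, with $\vk$
orbits. All such pairs are conjugate under $\Sym(X\setminus P)$.

\begin{Lem}\label{Commutators}
Every $g\in G$ fixing $P$ is a product of two commutators of the form
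$[h,v]$, where $(u,v)$ is a free pair over $P$ and $h$ commutes with $u$.
\end{Lem}

\begin{proof}
We first write $g$ as a product of two automorphisms, each of which
fixes $P$ and $\vk$ elements of $X$.

If $\vk>\aleph_0$, take a filtration for $g$ with $P\subseteq Y_0$. Let
$g_1$ be the endomorphism that agrees with $g$ on $Y_\xi$ for even $\xi$
and fixes $Y_\xi$ pointwise for odd $\xi$. Suppose that $g_1$ restricts
to an automorphism of $F(X')$, where $X'=\bigcup_{\eta<\xi}Y_\eta$. On
$F(X'\cup Y_\xi)$ it equals either $g\circ(g\inv g_1|_{X'}\sqcup\id)$ or
$g_1|_{X'}\sqcup\id$, and so is again an automorphism. By induction
$g_1\in G$, and $g=g_1(g_1\inv g)$ is the required factorization.

If $\vk=\aleph_0$, the stabilizer of $P$ is a Polish group under
pointwise convergence. By \eqref{approx}, the elements fixing infinitely
many generators form a dense $G_\delta$ subset of it. This set is closed
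under inversion and meets its translate by $g$, which gives the
factorization.

It remains to represent $g$ as one commutator when $X$ is the disjoint
union of $P$, a set $\{x_\alpha:\alpha<\vk\}$, and a large set $S$ fixed
by $g$ pointwise. Partition $S$ into $\vk$ countably infinite parts.
Choose recursively distinct parts $S_\alpha$ $(\alpha<\vk)$ so that
\begin{equation}\label{avoid}
S_\alpha\cap\supp g(x_\beta)=\varnothing\quad\text{for }\beta\le\alpha .
\end{equation}
Take a free pair $(u,v)$ over $P$ whose orbits are the sets
$\{x_\alpha\}\cup S_\alpha$ and the unused parts. Give each orbit a base
point, taking $x_\alpha$ in $\{x_\alpha\}\cup S_\alpha$. Each orbit is
a Cayley tree. Let $O_\alpha$ be the branch cut off from $x_\alpha$ by
deleting the edge from $v\inv x_\alpha$ to $x_\alpha$. By \eqref{avoid},
$\supp g(x_\alpha)$ meets $O_\beta$ only if $\beta<\alpha$.

Put $v'=gv$. It agrees with $v$ on all generators except the
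$v\inv x_\alpha$, and $v'(v\inv x_\alpha)=g(x_\alpha)$. Define an
endomorphism $h$, fixing $P$, by
$$
h(w(u,v)x)=w(u,v')x
$$
for all base points $x$ and group words $w$. Then $hu=uh$ and $hv=v'h$,
and $h$ fixes all generators outside $\bigcup_\alpha O_\alpha$.

The image of $h$ is invariant under $u^{\pm1}$ and $v'^{\pm1}$. If it
contains $O_\beta$ for all $\beta<\alpha$, then it contains
$g(x_\alpha)$, hence $v\inv x_\alpha$, and hence $O_\alpha$. So $h$ is
surjective.

Define an endomorphism $k$ that fixes all generators outside
$\bigcup_\alpha O_\alpha$ and satisfies, by recursion on $\alpha$,
$$
k(w(u,v)x_\alpha)=w(u,v)\,k(g(x_\alpha))
\quad\text{whenever } w(u,v)x_\alpha\in O_\alpha .
$$
The equalities $ku=uk$ and $kv'=vk$ hold on every generator. This is
immediate except for the second one at $v\inv x_\alpha$, where both sides
equal $k(g(x_\alpha))$. So $kh$ commutes with $u$ and $v$, and fixes $P$
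and all base points. Hence $kh=\id$ and $h\in G$. Finally,
$g=v'v\inv=[h,v]$.
\end{proof}

\begin{Prop}\label{Basic}
{\em(i)} The stabilizer $G_x$ of a generator $x\in X$ is definable.

{\em(ii)} The group $G$ is perfect. No proper normal subgroup of $G$
contains a permutation that moves $\vk$ elements of $X$.

{\em(iii)} Every proper subgroup of $G$ has index at least $\vk$.
\end{Prop}

\begin{proof}
(i) Let $(u,v)$ range over the conjugates, by elements of
$\Pi(X\setminus\{x\})$, of one free pair over $\{x\}$. The fixed
subalgebra of each such $u$ is $F(\{x\})$, and $v$ acts trivially on it.
An automorphism $h$ commuting with $u$ preserves this subalgebra, so
$[h,v]\in G_x$. By Lemma \ref{Commutators}, $G_x$ is the set of products
of two such commutators.

(ii) By Lemma \ref{Commutators} with $P=\varnothing$, the group $G$ is
perfect and is the normal closure of $\Sym(X)$. By Baer's theorem
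\cite{Baer}, $\Sym(X)$ is the normal closure of any permutation moving
$\vk$ points.

(iii) Let $G$ act non-trivially on a set $I$. Take $\vk$ disjointly
supported copies of $\Sym(3)$ in $\Sym(X)$ whose non-trivial elements
move $\vk$ points. By (ii), each acts faithfully on $I$. Choose
$g_\alpha,h_\alpha$ in the $\alpha$th copy and $i_\alpha\in I$ with
$g_\alpha h_\alpha i_\alpha\ne h_\alpha g_\alpha i_\alpha$. The tuples
$(i_\alpha,g_\alpha i_\alpha,h_\alpha i_\alpha,g_\alpha h_\alpha i_\alpha)$
are distinct, for if those with indices $\alpha\ne\beta$ coincided,
$g_\alpha$ and $h_\beta$ would not commute. Hence $|I|\ge\vk$.
\end{proof}

\begin{Lem}\label{Iota}
Let $\beta$ be a bijection of $X$ onto a moiety $B$. The isomorphism
$\iota:G\to G(B)$ given by $\iota(g)=\beta g\beta\inv\sqcup\id$ is
definable.
\end{Lem}

\begin{proof}
For a moiety $Y$, the restriction of $\iota$ to $G(Y)$ is conjugation by
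any permutation of $X$ extending $\beta|_Y$. So $\iota$ is definable on
$\Pi(X)$, and hence on $\Sigma=\Pi(X)^3$. The set $\Sigma$ contains
$G(Y)$ for every moiety $Y$, as these subgroups are conjugate under
$\Sym(X)$. Fix $x\in X$. By \eqref{approx}, $\Sigma x=Gx\supseteq X$.
Therefore $\iota(g)$ is the only $g'\in G(B)$ such that, for all
$h_1,h_2\in\Sigma$,
$$
h_2\inv gh_1\in G_x\ \Longrightarrow\
\iota(h_2)\inv g'\iota(h_1)\in G_{\beta(x)} .\qedhere
$$
\end{proof}

\section{Reconstruction of an endomorphism semi-group}

For the rest of the paper $\V$ is not split. An endomorphism $\f$ of a
$\V$-free algebra induces an endomorphism $\av\f$ of the corresponding
$\W$-free algebra, and every endomorphism of the latter arises in this
way.

\begin{Prop}\label{Endo}
The group $G$ interprets, with parameters, the sets $\av F(X)$ and
$\End\av F(X)$, the action of the second on the first, and the map
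$g\mapsto\av g$. The formulas do not depend on $\V$ or $\vk$.
\end{Prop}

\begin{proof}
There are at most $\mu$ pairs of inequivalent elements of $F(\omega)$.
Choose for each a member of $\cT$ that separates it, and let these act
on disjoint sets of variables with a common $y$. We obtain a set $Z$,
now of cardinality at most $\mu$, and an automorphism $t$ of
$F(Z\cup\{y\})$ fixing $y$ such that $t_a=t_b$ if and only if $a\sim b$.

Let $B$ and $Q$ be disjoint moieties whose union is a moiety. By Lemma
\ref{Iota}, it suffices to work with $\av F(B)$ and $G(B)$. Partition
$Q$ into copies $Z_{a,\xi}$ of $Z$, where $a\in F(B)$ and $\xi<\vk$. For
$\f\in\End F(B)$, let $T[\f]\in G$ act as $t_{\f(a)}$ on each
$Z_{a,\xi}$ and fix the other generators.

Let $\mathcal A$ be the group of elements of $G(B\cup Q)$ fixing $B$
pointwise. For $\psi\in\End F(B)$ put $\widehat\psi=\psi\sqcup\id$. For
$T\in\mathcal A$, let $\psi\cdot T$ agree with $\widehat\psi T$ on $Q$
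and fix the other generators. Then
$(\psi\cdot T)\widehat\psi=\widehat\psi T$, so $T\mapsto\psi\cdot T$ is
an endomorphism of $\mathcal A$. It fixes $G(Q)$ pointwise and takes
$T[\f]$ to $T[\psi\f]$. Consequently, for $k\in G(Q)$,
\begin{equation}\label{key}
kT[\id]k\inv=T[\f]\ \Longrightarrow\ kT[\psi]k\inv=T[\psi\f].
\end{equation}
If $\f$ is surjective, a suitable permutation $k$ of the sets $Z_{a,\xi}$
satisfies the premise of \eqref{key}. So for surjective $\f$ the element
$T[\psi\f]$ is definable from $T[\psi]$ and $T[\f]$. Also
$T[h]=hT[\id]h\inv$ for $h\in G(B)$.

Fix $\f_0\in\End F(B)$ such that every element of $F(B)$ is the image of
$\vk$ elements of $B$, and fix $b\in B$. The set
$$
\mathcal C=\{T[\f_0h]:h\in G(B)\}
$$
is definable. Let $T[\f]\in\mathcal C$ represent the class of $\f(b)$ in
$\av F(B)$. Every class is represented. For arbitrary endomorphisms
$\f,\f'$ we have
$$
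\f(b)\sim\f'(b)\iff
T[\f]\inv T[\f']\in G\bigl(B\cup(Q\setminus Z_{b,0})\bigr),
$$
and the right-hand side is definable by Lemma \ref{Moiety}. This
interprets the set $\av F(B)$. By \eqref{key}, the action of any
$\av\psi$ on this set is definable from $T[\psi]$. In particular, the
action of $G(B)$ is definable.

Finally, fix an injection $\varepsilon:B\to B$ whose image has large
complement in $B$. By the choice of $\f_0$, every endomorphism of $F(B)$
equals $\f_0h\varepsilon$ for some permutation $h$ of $B$. So the maps
$\av\f_0\av h\av\varepsilon$, with $h\in G(B)$, form a definable family
that is exactly $\End\av F(B)$.
\end{proof}

\section{Definability of a basis}

In this section supports are taken in $\W$-free algebras. For
$d\in\End\av F(Y)$, let $1\otimes d$ be the endomorphism of
$\av F(A\times Y)$ that acts as $d$ on each row $\{a\}\times Y$. It
commutes with $f\times\id$ for every map $f:A\to A$. The following
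converse is a version of the combinatorial argument of \cite{ShCler}.

\begin{Lem}\label{Rigid}
Every infinite set $A$ has a countable family $\mathcal F$ of self-maps
with the following property. For each infinite set $Y$, an endomorphism
$\f$ of $\av F(A\times Y)$ that commutes with all $f\times\id$
$(f\in\mathcal F)$ has the form $1\otimes d$.
\end{Lem}

\begin{proof}
Fix $y\in Y$, and let $D(a)$ be the projection of $\supp\f(a,y)$ to $A$.
It suffices to force $D(a)\subseteq\{a\}$ for all $a$ and $y$: adding one
constant map to $\mathcal F$ then makes $\f$ act in the same way on all
rows. By \eqref{supp}, for $f\in\mathcal F$ we have
$D(f(a))\subseteq f(D(a))$, with equality if $f$ is injective on $D(a)$.
We argue by induction on $\lambda=|A|$. If $\lambda=\aleph_0$, take all
constant maps.

Suppose that $\lambda$ is regular and uncountable. Let $A$ consist of a
point $*$ and all non-empty finite strictly decreasing sequences of
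ordinals below $\lambda$. Identify $\lambda$ with the set of sequences
of length one. The \emph{rank} of a sequence is its last entry, and the
rank of $*$ is $\lambda$. The family $\mathcal F$ consists of:
\begin{itemize}
\item the map $s$ deleting the last entry, where $s(\alpha)=s(*)=*$ for
$\alpha<\lambda$;
\item a retraction of $A$ onto $\lambda$;
\item maps $f_n$ $(n<\omega)$ such that $f_n(\delta)$ increases strictly
to $\delta$ for each $\delta<\lambda$ of cofinality $\omega$, all other
points being fixed;
\item a map $q$ such that each $q\inv(a)$ contains a stationary set of
ordinals of cofinality $\omega$.
\end{itemize}
The map $q$ exists because the ordinals of cofinality $\omega$ below
$\lambda$ split into $\lambda$ disjoint stationary sets
\cite[Chapter 8]{Jech}.

If a sequence $a$ has rank at least $\beta$, then so do all members of
$D(a)$. This follows by induction on $\beta$, since a sequence $a$ of
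rank greater than $\beta$ is the image under $s$ of the sequence
$a^\frown\beta$ of rank $\beta$. Using the retraction as well, we get
$D(\alpha)\subseteq[\alpha,\lambda)$ for $\alpha<\lambda$.

The ordinals $\delta$ such that $D(\alpha)\subseteq\delta$ for all
$\alpha<\delta$ form a closed unbounded set. Let $\delta$ be one of
them, of cofinality $\omega$. For large $n$ the map $f_n$ is injective on
$D(\delta)$, so $f_n(D(\delta))=D(f_n(\delta))\subseteq\delta$. Hence no
member of $D(\delta)$ exceeds $\delta$, and $D(\delta)\subseteq\{\delta\}$.
Every $a\in A$ equals $q(\delta)$ for such a $\delta$, and so
$D(a)\subseteq\{a\}$.

Suppose now that $\lambda$ is singular, and let $A=\cf\lambda\times\lambda$.
The family for $\cf\lambda$, acting on the first coordinate, forces
$\f=1\otimes\f'$ with $\f'\in\End\av F(\lambda\times Y)$. Choose infinite
cardinals $\lambda_i<\lambda$ $(i<\cf\lambda)$ cofinal in $\lambda$.
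Identify $\lambda$ with $\lambda_i\times\lambda$ so that the first
projection $p_i:\lambda\to\lambda_i$ is the identity on $\lambda_i$. The
family for $\lambda_i$ then gives maps $f_{i,n}:\lambda\to\lambda$
$(n<\omega)$. Add to $\mathcal F$ the maps
$(i,\alpha)\mapsto(i,f_{i,n}(\alpha))$. Then $\f'$ commutes with all
$f_{i,n}\times\id$. So $(\beta,y')\in\supp\f'(\alpha,y)$ implies
$p_i(\beta)=p_i(\alpha)$ for all $i$, that is, $\beta=\alpha$.
\end{proof}

Following \cite{ShCler}, call a term $\tau(x_1,\ldots,x_k)$
\emph{beautiful} if in $\W$ it commutes with all term operations and
satisfies
\begin{gather*}
\tau(x,\ldots,x)=x,\\
\tau\bigl(\tau(x_{11},\ldots,x_{1k}),\ldots,
\tau(x_{k1},\ldots,x_{kk})\bigr)=\tau(x_{11},\ldots,x_{kk}).
\end{gather*}
Let $J\subseteq\av F(X)$ be the set of values of beautiful terms at
distinct elements of $X$. In particular, $X\subseteq J$. Given
permutations $c_x$ $(x\in X)$ of $X$ and $j=\tau(x_1,\ldots,x_k)\in J$,
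put
\begin{equation}\label{mix}
c_j(b)=\tau(c_{x_1}b,\ldots,c_{x_k}b)\qquad(b\in\av F(X)).
\end{equation}
By the identities above, $c_j$ is an automorphism, and its inverse is
given by the same formula with the $c_{x_i}\inv$.

\begin{Lem}\label{Beautiful}
The set $J$ is definable, and so is the map $j\mapsto c_j$ for any family
$(c_x)$.
\end{Lem}

\begin{proof}
We use Proposition \ref{Endo}, identifying $X\times X$ with $X$ by a fixed
bijection. By Sierpi\'nski's theorem \cite{Sier}, any countable family of
self-maps of an infinite set lies in a semi-group generated by two
self-maps. So by Lemma \ref{Rigid} the set of endomorphisms $1\otimes d$
of $\av F(X\times X)$ is definable.

For $a=\alpha(x_1,\ldots,x_k)$ and $b$ in $\av F(X)$, put
$a\otimes b=\alpha(b_{x_1},\ldots,b_{x_k})$, where $b_x$ is the copy of
$b$ in the row $\{x\}\times X$. Fix $x_0\in X$. Then $a\otimes b$ is
obtained by applying to $a$ first the map $x\mapsto(x,x_0)$ and then any
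$1\otimes d$ that takes $(x_0,x_0)$ to $b_{x_0}$. So the operation
$\otimes$ is definable. Now $j\in J$ if and only if:
\begin{itemize}
\item the constant map with value $x_0$ takes $j$ to $x_0$;
\item the map $x\mapsto(x,x)$ takes $j$ to $j\otimes j$;
\item the map $(x,y)\mapsto(y,x)$ takes $j\otimes b$ to $b\otimes j$ for
all $b$.
\end{itemize}
Finally, $c_j(b)$ is the image of $j\otimes b$ under the map
$(x,y)\mapsto c_x(y)$.
\end{proof}

Call a non-trivial subvariety $\U$ of $\W$ \emph{indecomposable} if every
beautiful term is equal in $\U$ to one of its variables.

\begin{Lem}\label{Join}
A non-trivial subvariety $\U$ of $\W$ that is not indecomposable is the
join of finitely many proper subvarieties. In particular, $\W$ has an
indecomposable subvariety.
\end{Lem}

\begin{proof}
Let $\tau(x_1,\ldots,x_k)$ be beautiful and equal in $\U$ to none of its
variables. In the $\U$-free algebra of countable rank, put $a\equiv_1b$
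if $\tau(a,\av c)=\tau(b,\av c)$ for some $\av c$. The identity
$\tau(\tau(a,\av c),\av c')=\tau(a,\av c')$ shows that `some' may be
replaced by `all'. So $\equiv_1$ is an equivalence preserved by
endomorphisms. It is a congruence because $\tau$ commutes with the
operations. Define $\equiv_i$ in the same way for the $i$th argument.
Since $\tau(x_1,\ldots,x_k)\equiv_ix_i$, each $\equiv_i$ defines a proper
subvariety. If $a\equiv_ib$ for all $i$, then
$a=\tau(a,\ldots,a)=\tau(b,\ldots,b)=b$. This proves the first statement.
For the second, take a minimal non-trivial subvariety, which exists by
Zorn's lemma.
\end{proof}

For $\U\subseteq\W$, let $F_\U$ be the $\U$-free algebra on $X$. The group
$G$ acts on it. Let $H_\U$ be the stabilizer of a fixed $x_0\in X$, and
let $N_\U$ be the preimage in $G$ of the centre of the group induced on
$F_\U$.

\begin{Prop}\label{Full}
Let $\U$ be indecomposable.

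{\em(i)} The set $F_\U$, the map $\av F(X)\to F_\U$ and the action of $G$
on $F_\U$ are definable. For each $m$, all $m$-ary relations on $F_\U$ are
definable by one formula.

{\em(ii)} The subgroups $H_\U$ and $N_\U$ are definable, and
$[G:H_\U]=\vk$. All $m$-ary relations on $G/H_\U$ and all functions
$G/H_\U\to G/N_\U$ are definable.

{\em(iii)} The normal subgroup $N_\U$ is proper and contains the
centralizer of some $n_0$-tuple, where $n_0$ is an absolute constant.
\end{Prop}

\begin{proof}
(i) The kernel of $\av F(X)\to F_\U$ is a subalgebra of $\av F(X)^2$ of
cardinality $\vk$. Choose endomorphisms $\psi_1,\psi_2$ such that the
pairs $(\psi_1x,\psi_2x)$, $x\in X$, enumerate it. The kernel is then the
definable set $\{(\psi_1a,\psi_2a):a\in\av F(X)\}$.

As $\U$ is indecomposable, the image of $J$ in $F_\U$ is exactly $X$. Let
$R$ be a non-empty $m$-ary relation on $F_\U$. Choose
$\psi_1,\ldots,\psi_m\in\End\av F(X)$ such that the images of the tuples
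$(\psi_1x,\ldots,\psi_mx)$, $x\in X$, enumerate $R$. Then $R$ is the image
of the definable set $\{(\psi_1j,\ldots,\psi_mj):j\in J\}$.

(ii) The set $G/H_\U$ is definably identified with the orbit of $x_0$,
which lies between $X$ and $F_\U$. A function $i\mapsto g_iN_\U$ is
definable from the ternary relation $\{(i,a,g_ia)\}$ on $F_\U$.

(iii) The group $G$ is perfect and acts non-trivially, so $N_\U\ne G$. Let
$\av r$ consist of the parameters defining the set $F_\U$, the action of
$G$, and a well-ordering of $F_\U$. Conjugation by an element $c$ of the
centralizer of $\av r$ induces an automorphism of this well-ordered set,
which must be the identity. Hence $cgc\inv$ and $g$ act in the same way on
$F_\U$ for all $g\in G$, and $c\in N_\U$.
\end{proof}

Lemma \ref{Join} and Proposition \ref{Full} give the following result.

\begin{Th}\label{WithPar}
If $\V$ is not split and $\vk\ge\mu$, then $\Aut F_\vk(\V)$ interprets,
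with parameters, a set of cardinality $\vk$ together with all its
relations of any given arity. The formulas do not depend on $\V$ or $\vk$.
\end{Th}

\section{Elimination of parameters}

With other parameters the same formulas may define other structures, and
we need a first-order condition ensuring that all relations are still
present. The next proposition connects any candidate with one of the
structures of Proposition \ref{Full}. If $N$ and $H$ are subgroups, we say
that $R\subseteq G\times G$ \emph{links $N$ to $H$} if
$\{(gN,g'H):(g,g')\in R\}$ is the graph of a map from a subset of $G/N$
onto $G/H$.

\begin{Prop}\label{Link}
Suppose that $\V$ is faithful or that $\vk>\nu$. Let $N$ be a proper
normal subgroup of $G$ containing the centralizer of a tuple
$r_1,\ldots,r_{n_0}$. Then a definable relation links $N$ to $H_\U$ for
some indecomposable $\U\subseteq\W$.
\end{Prop}

\begin{proof}
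Let $K$ be the kernel of $g\mapsto\av g$. We write $\Alt(\lambda)$ for the
group of even finitary permutations of $\lambda$. For infinite $\lambda$
it is a non-abelian simple group of cardinality $\lambda$.

\begin{claim-num}
There are a definable subgroup $\Gamma$ of $G$ with
$\Gamma\cap K\subseteq N$, a subgroup $S$ of $\Gamma\cap\Sym(X)$, and a
normal subgroup $M$ of $S$, such that $S/M\cong\Alt(\vk)$ and every
element of $S\setminus M$ moves $\vk$ points of $X$.
\end{claim-num}

If $\V$ is faithful, then $K$ is trivial. Take $\Gamma=G$, and let
$S=\Alt(\vk)$ act on the first coordinate of $X=\vk\times\vk$, with
$M=\{\id\}$.

Suppose that $\vk>\nu$. The idea is to move the dependence of the $r_i$ on
earlier generators to a separate copy of $X$. Take a filtration for the
$r_i$, and identify $X$ with $\vk\times\omega$ so that
$Y_\xi=\{\xi\}\times\omega$. Choose countable closed sets $P_\xi$ with
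$Y_\xi\subseteq P_\xi\subseteq\bigcup_{\eta\le\xi}Y_\eta$. The set
$P_\xi\setminus Y_\xi$ is also closed. So there is an automorphism
$r_i^\xi$ of $F(P_\xi)$ that agrees with $r_i$ on $Y_\xi$ and fixes
$P_\xi\setminus Y_\xi$ pointwise, namely
$r_i\circ(r_i\inv|_{P_\xi\setminus Y_\xi}\sqcup\id)$.

Partition $X$ into moieties $Q$ and $B$. Fix bijections $x\mapsto x'$ of
$X$ onto $Q$ and $x\mapsto x''$ of $X$ onto $B$, and let $\iota',\iota''$
be the corresponding embeddings from Lemma \ref{Iota}. Choose injections
$p_\xi:P_\xi\to Y_\xi'\cup Y_\xi''$ such that $p_\xi(x)=x'$ for
$x\in Y_\xi$ and $p_\xi(x)\in Y''_\xi$ otherwise. Let $T_i\in G$ act as
$p_\xi r_i^\xi p_\xi\inv$ on each $p_\xi(P_\xi)$ and fix the remaining
generators. Then $T_i$ fixes $B$ pointwise, and each $Y'_\xi\cup Y''_\xi$
is closed for it. Choose $\pi:Q\cup B\to X$ with $\pi p_\xi=\id$ for all
$\xi$. We have
$$
\pi T_i(a')=r_i(a)\qquad(a\in F(X)).
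$$

Put
$$
\Gamma=\{g\in G:\iota'(g)\iota''(g)\text{ commutes with every }T_i\}.
$$
This is a definable subgroup. Let $g\in\Gamma\cap K$. By Lemma
\ref{Labels}(ii), $\iota''(g)$ commutes with the $T_i$; hence so does
$k=\iota'(g)$. The homomorphisms $\pi k$ and $g\pi$ agree on $Q$, and take
$\sim$-equivalent values on $B$. By Lemma \ref{Labels}(ii) again,
$$
r_ig(a)=\pi T_ik(a')=\pi kT_i(a')=g\pi T_i(a')=gr_i(a).
$$
So $g$ centralizes the $r_i$, and $g\in N$.

Divide the ordinals $\xi<\vk$ into classes according to the action of the
$T_i$ on $Y'_\xi\cup Y''_\xi$, regarded as two copies of $\omega$. There are
at most $\nu$ classes. Any permutation of $\vk$ preserving each class,
acting on the first coordinate of $X$, belongs to $\Gamma$. If some class
is large, identify it with $\vk\times\vk$ and take $S=\Alt(\vk)$ and
$M=\{\id\}$ as before.

Otherwise, since $\nu<\vk$, there are classes whose cardinalities
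$\lambda_i$ $(i<\cf\vk)$ are infinite, strictly increasing and cofinal in
$\vk$. Identify the $i$th of them with $\lambda_i\times\lambda_i$, and let
$\Alt(\lambda_i)\le\Alt(\vk)$ act on its first coordinate. Let $S$ be the
group of eventually constant sequences in $\prod_i\Alt(\lambda_i)$, and let
$M$ consist of the eventually trivial ones. Claim 1 is proved.

\smallskip
Since $\Gamma\cap K\subseteq N$, there is a homomorphism $\rho$ from the
image $\av\Gamma$ of $\Gamma$ in $\Aut\av F(X)$ to $G/N$, given by
$\rho(\av g)=gN$. Let $E$ be the set of those $e\in\av\Gamma$ for which
both $e$ and $e\inv$ have the form
\begin{equation}\label{finite}
x\mapsto\tau(\s_1x,\ldots,\s_kx)\qquad(x\in X)
\end{equation}
for some term $\tau$ and some $\s_1,\ldots,\s_k\in S$. It is a group
containing $S$. For $\U\subseteq\W$, let $E(\U)$ be the normal subgroup of
$E$ consisting of the elements that act trivially on $F_\U$. Call $\U$
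\emph{good} if $\rho(\s)\notin\rho(E(\U))$ for all $\s\in S\setminus M$.

\begin{claim-num}
There is a good indecomposable subvariety of $\W$.
\end{claim-num}

The variety $\W$ is good by Proposition \ref{Basic}(ii). For an element $e$
of the form \eqref{finite}, the condition $e\in E(\U)$ amounts to finitely
many identities of $\U$, because $x,\s_1x,\ldots,\s_kx$ exhibit only
finitely many patterns of equalities. So if $e$ acts trivially for the
intersection of a chain of varieties, it does so for some member of the
chain. By Zorn's lemma there is a minimal good variety $\U$. It is
non-trivial, since the trivial variety is not good.

Suppose that $\U$ is not indecomposable. By Lemma \ref{Join} it is the join
of proper subvarieties $\U_1,\ldots,\U_k$, so that
$E(\U)=\bigcap_iE(\U_i)$. No $\U_i$ is good. Thus each normal subgroup
$$
S_i=\{\s\in S:\rho(\s)\in\rho(E(\U_i))\}
$$
maps onto the simple group $S/M$. As $S/M$ is perfect, the iterated
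commutator subgroup $[S_1,\ldots,S_k]$ also maps onto it. But
$$
\rho([S_1,\ldots,S_k])\subseteq\rho([E(\U_1),\ldots,E(\U_k)])
\subseteq\rho(E(\U)),
$$
contrary to the goodness of $\U$. Claim 2 is proved.

\smallskip
Fix such a $\U$, and choose elements $c_x\in S$ $(x\in X)$ that are distinct
modulo $M$. Relate $g\in G$ to $x\in X\subseteq F_\U$ if $g\in\Gamma$ and
$\av g=c_j$ for some $j\in J$ whose image in $F_\U$ is $x$. This relation is
definable by Lemma \ref{Beautiful} and Proposition \ref{Full}. Each $x$ is
related to $c_x$. If $g$ is related to $x$, then \eqref{mix} and the
indecomposability of $\U$ give $\av gc_x\inv\in E(\U)$. Hence, if two
elements of one coset of $N$ are related to $x$ and $y$, then
$\rho(c_xc_y\inv)\in\rho(E(\U))$, and so $x=y$. We have obtained a map from
a subset of $G/N$ onto $X$. Compose it with a bijection $X\to G/H_\U$, which
is definable by Proposition \ref{Full}(i).
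\end{proof}

\begin{Th}\label{Main}
There is a recursive map $\chi\mapsto\chi^*$ from second-order sentences of
the empty language to first-order sentences of group theory such that
$$
\vk\models\chi\iff\Aut F_\vk(\V)\models\chi^*
$$
in each of the following cases:

{\em(a)} $\V$ is not split and $\vk>(|L|+\aleph_0)^{\aleph_0}$;

{\em(b)} $\V$ is non-trivial and faithful, and $\vk\ge|L|+\aleph_0$.
\end{Th}

\begin{proof}
Take the formulas that define the subgroups $H_\U$ and $N_\U$, the functions
of Proposition \ref{Full}(ii), and the relations of Proposition \ref{Link}.
Let $\mathcal H,\mathcal N,\mathcal F,\mathcal R$ be the families of all
their instances, with arbitrary parameters. Call a pair
$(H,N)\in\mathcal H\times\mathcal N$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(1)] $H$ is a proper subgroup, and $N$ is a proper normal subgroup
containing the centralizer of some $n_0$-tuple.
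\item[(2)] Whenever $H'\in\mathcal H$ is a proper subgroup and
$R\in\mathcal R$ links $N$ to $H'$, some member of $\mathcal F$ defines a
function $G/H\to G/N$ whose composition with the map induced by $R$ is an
everywhere defined injection $G/H\to G/H'$.
\end{itemize}
Admissibility is a first-order condition on the parameters of $H$ and $N$.

Admissible pairs exist. Indeed, for indecomposable $\U$ the pair
$(H_\U,N_\U)$ satisfies (1) by Proposition \ref{Full}. In (2) we have
$[G:H']\ge\vk=[G:H_\U]$ by Proposition \ref{Basic}(iii). So a function of the
required kind exists, and it belongs to $\mathcal F$ by Proposition
\ref{Full}(ii).

Now let $(H,N)$ be any admissible pair. By (1) and Proposition \ref{Link},
some member of $\mathcal R$ links $N$ to some $H_\U$ with $\U$
indecomposable. By (2), there is a definable injection $G/H\to G/H_\U$.
Together with Proposition \ref{Basic}(iii), this gives $[G:H]=\vk$. Moreover,
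every $m$-ary relation on $G/H$ is the preimage of a relation on $G/H_\U$. It
is therefore an instance of a formula $\theta_m$ that depends only, and
recursively, on $m$.

Let $\chi^*$ say that there is an admissible pair $(H,N)$ such that $\chi$
holds in $G/H$, with the $m$-ary relation variables ranging over those
instances of $\theta_m$ that define relations on $G/H$. For every admissible
pair this is the full second-order logic of a set of cardinality $\vk$.
\end{proof}

Theorems \ref{WithPar} and \ref{Main} and Proposition \ref{Negative} together
answer Shelah's question.

\begin{Th}\label{Classification}
For a non-trivial variety $\V$ the following are equivalent:

{\em(i)} $\V$ is not split;

{\em(ii)} the elementary theory of $\Aut F_\vk(\V)$ interprets
$\Theo_2(\vk)$, uniformly in all sufficiently large $\vk$;

{\em(iii)} for all sufficiently large $\vk$, the group $\Aut F_\vk(\V)$
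interprets the structure $\langle\vk,\mathcal P(\vk\times\vk),\in\rangle$
with parameters.
\end{Th}

\begin{cor}
Let $\V$ be a recursively axiomatizable non-split variety in a finite
language, and let $\vk,\lambda$ be infinite cardinals. Suppose that $\V$ is
faithful or that $\vk,\lambda>2^{\aleph_0}$. Then $\Aut F_\vk(\V)$ and
$\Aut F_\lambda(\V)$ are elementarily equivalent if and only if
$\Theo_2(\vk)=\Theo_2(\lambda)$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{Main}. For sufficiency, second-order
logic on an infinite set can code the terms over that set and derivability
from a recursive system of identities. It thus describes the free algebra, and
it can quantify over the automorphisms of that algebra.
\end{proof}

\end{document}
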